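\documentclass[12pt]{amsart}

\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_q}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}

\begin{document}

\title[Fermionic sums and rank one cancellation]{Fermionic sums and rank one cancellation -- an elementary proof of $M=N$}
\author{Claude}
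\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give an elementary proof of the identity $M=N$ between $q$-graded fermionic sums. It was conjectured by Hatayama \emph{et al.} \cite{HKOTY99}, and proved with quantum cluster algebras by Di Francesco and Kedem \cite{DFK14} in the simply-laced case and by Lin \cite{Lin21} in the non-simply laced case. We will group the terms having a negative vacancy number into blocks, within each of which only one node of the Dynkin diagram varies. The sum over a block is a linear combination of middle coefficients of antipalindromic polynomials, and is therefore zero. The argument is the same for all simple Lie algebras, and needs only classical facts about $q$-binomial coefficients and partitions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fermionic formulas for the decomposition of a tensor product of Kirillov-Reshetikhin (KR-) modules go back to the Bethe ansatz computations of \cite{KR87}. Hatayama \emph{et al.} \cite{HKOTY99} wrote down two $q$-graded versions of these formulas for every simple Lie algebra $\mathfrak{g}$. The $M$-sum runs over the configurations whose vacancy numbers are all nonnegative. It has nonnegative coefficients, and gives the graded multiplicities in the Feigin-Loktev fusion product of KR-modules \cite{FL99, AK07, DFK08}. The $N$-sum has the same summands but no condition on the vacancy numbers, and it contains terms of both signs. It is the $N$-sum that arises, at $q=1$, from the $Q$-system satisfied by the characters of the KR-modules \cite{HKOTY99, Nakajima03, Hernandez06}. Hatayama \emph{et al.} conjectured that the two sums agree (see \cite{HKOTY99} and \cite[Conjecture 4.3]{HKOTT02}).

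Di Francesco and Kedem \cite{DFK08} settled the case $q=1$. They wrote the $N$-sum as the constant term of a product of solutions of the $Q$-system, and used the polynomiality of these solutions to discard the unwanted terms. Later, they carried out this plan for general $q$ and simply-laced $\mathfrak{g}$ \cite{DFK14}, by means of the quantum $Q$-system and the Laurent property of quantum cluster algebras \cite{BZ05}. Lin \cite{Lin21} completed the proof by constructing the non-simply laced quantum $Q$-systems, along with intermediate generating functions for the short roots, which call for separate computations in types $BCF$ and $G_2$. The same method was then applied to twisted types in \cite{Lin25}. In a different direction, for fundamental modules and simply-laced $\mathfrak{g}$, Mozgovoy \cite{Mozgovoy06} related the $N$-sum to quiver varieties, and the identity in that case also follows from the work of Kodera and Naoi \cite{KN12}.

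Our aim here is to prove the identity directly from the definitions, for all $\mathfrak{g}$ at once. No $Q$-system, cluster algebra or representation theory will be needed.

\subsection{Main results}

We follow the notation of \cite{Lin21}, with $\mathbb{N}=\{1,2,\ldots\}$ and $\mathbb{Z}_+=\{0,1,\ldots\}$. Let $C=(C_{\alpha\beta})_{\alpha,\beta\in I_r}$ be the Cartan matrix of $\mathfrak{g}$, where $I_r=\{1,\ldots,r\}$, and let $t_{\alpha}$ be the positive integers with $C_{\alpha\beta}t_{\beta}=C_{\beta\alpha}t_{\alpha}$ and $\min_{\alpha}t_{\alpha}=1$. For $(\alpha,i),(\beta,l)\in I_r\times\mathbb{N}$, we put
\begin{equation*}
B_{(\alpha,i),(\beta,l)}=\frac{C_{\alpha\beta}}{t_{\alpha}}\min(t_{\alpha}l,t_{\beta}i).
\end{equation*}
Fix a dominant integral weight $\lambda=\sum_{\alpha}\ell_{\alpha}\omega_{\alpha}$ and a finitely supported vector $\bfn=(n_{\alpha,i})_{\alpha\in I_r,i\in\mathbb{N}}$ of nonnegative integers. To a second such vector $\bfm$, one attaches the total spins, the vacancy numbers and the quadratic form
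\begin{align}
q_{\alpha}(\bfm)&=\ell_{\alpha}+\sum_{\beta,l}lC_{\alpha\beta}m_{\beta,l}-\sum_l ln_{\alpha,l},\label{eq:spin}\\
p_{\alpha,i}(\bfm)&=\sum_l\min(i,l)n_{\alpha,l}-\sum_{\beta,l}B_{(\alpha,i),(\beta,l)}m_{\beta,l},\label{eq:vacancy}\\
Q(\bfm,\bfn)&=\frac{1}{2}\sum_{\alpha,i,\beta,l}B_{(\alpha,i),(\beta,l)}m_{\alpha,i}m_{\beta,l}-\sum_{\alpha,i,l}\min(i,l)m_{\alpha,i}n_{\alpha,l}.\label{eq:form}
\end{align}
We write $(z;q)_m=\prod_{i=0}^{m-1}(1-q^iz)$. For $m\in\mathbb{Z}_+$ and $p\in\mathbb{Z}$, the $q$-binomial coefficient is
\begin{equation}\label{eq:binomial}
\qbin{m+p}{m}=\frac{(q^{p+1};q)_m}{(q;q)_m};
\end{equation}
this is the quotient of infinite products in \cite{HKOTY99, Lin21}, with the common factors cancelled. It is zero for $-m\leq p\leq-1$, but not for $p<-m$. With the summand
\begin{equation*}
S(\bfm)=q^{Q(\bfm,\bfn)}\prod_{\alpha\in I_r,\,i\in\mathbb{N}}\qbin{m_{\alpha,i}+p_{\alpha,i}(\bfm)}{m_{\alpha,i}},
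\end{equation*}
the two fermionic sums \cite[(4.3), (4.16)]{HKOTY99} are
\begin{equation}\label{eq:MN}
M_{\lambda,\bfn}(q^{-1})=\sum_{\substack{\bfm\geq\mathbf{0}\\q_{\alpha}=0,\ p_{\alpha,i}\geq0}}S(\bfm),\qquad
N_{\lambda,\bfn}(q^{-1})=\sum_{\substack{\bfm\geq\mathbf{0}\\q_{\alpha}=0}}S(\bfm),
\end{equation}
where the conditions are imposed for all $\alpha$ and $i$. Since $C$ is invertible, the equations $q_{\alpha}=0$ determine $\sum_l lm_{\beta,l}$ for every $\beta$, so both sums are finite.

\begin{theorem}\label{thm:main}
For every simple Lie algebra $\mathfrak{g}$, every dominant integral weight $\lambda$ and every $\bfn$ as above, we have
\begin{equation*}
M_{\lambda,\bfn}(q^{-1})=N_{\lambda,\bfn}(q^{-1}).
\end{equation*}
\end{theorem}

This is \cite[Theorems 1.2 and 4.15]{Lin21}. We will also obtain the stronger statement \cite[Theorem 4.1]{Lin21} on restricted sums, which is Theorem \ref{thm:restricted} below.

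Let us describe the idea. Given $\bfm$ with a negative vacancy number, we take the last one, say $p_{\alpha,j}$. We then let $m_{\alpha,1},\ldots,m_{\alpha,j}$ vary with $\sum_{i\leq j}im_{\alpha,i}$ fixed, and freeze everything else. The $q$-binomial coefficients at the other nodes do change, but each is a polynomial in $q^{p}$, where $p$ is its vacancy number. Expanding these polynomials leaves sums of $\mathfrak{sl}_2$ type, which depend on two concave sequences instead of one. Each such sum is the middle coefficient of an antipalindromic polynomial.

Several ingredients have earlier sources. Treating the negative vacancy numbers from the last one downwards is the scheme of \cite{DFK08}. The factorization in Lemma \ref{lem:factor} is a two-sequence, rank one variant of the main combinatorial identity of Mozgovoy \cite{Mozgovoy06}. Lemmas \ref{lem:durfee} and \ref{lem:palindrome} are known (see the references given with them), and we include their short proofs. What we add is the vanishing statement of Proposition \ref{prop:vanish} and the reduction to it in Section \ref{sec:proof}. Together, these take the place of the quantum $Q$-system and its Laurent property.

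We will begin by recalling some $q$-series identities in Section \ref{sec:prelim}. Section \ref{sec:rankone} deals with the rank one sums, and in Section \ref{sec:proof} we will prove Theorem \ref{thm:main}.

\section{Preliminaries on \texorpdfstring{$q$}{q}-series}\label{sec:prelim}

All series will lie in $\mathbb{Q}(q)[[z]]$, where the substitution $q\mapsto q^{-1}$ is made coefficient by coefficient. We abbreviate $(q;q)_m$ to $(q)_m$.

The $q$-binomial theorem \cite[Theorem 3.3]{Andrews76} reads
\begin{equation*}
\frac{(t;q)_m}{(q)_m}=\sum_{a+b=m}\frac{(-t)^bq^{b(b-1)/2}}{(q)_a(q)_b}.
\end{equation*}
We set $t=q^{p+1}$ and use $(q^{-1};q^{-1})_b=(-1)^bq^{-b(b+1)/2}(q)_b$ to get, for all $p\in\mathbb{Z}$,
\begin{equation}\label{eq:expand}
\qbin{m+p}{m}=\sum_{a+b=m}\frac{q^{bp}}{(q;q)_a(q^{-1};q^{-1})_b}.
\end{equation}

Next, let $E(z;q)=\sum_{n\geq0}q^nz^n/(q)_n$, so that $E(z;q^{-1})=\sum_{n\geq0}(-z)^nq^{n(n-1)/2}/(q)_n$. Euler's two identities \cite[Corollary 2.2]{Andrews76} say that $E(z;q)=1/(qz;q)_{\infty}$ and $E(z;q^{-1})=(z;q)_{\infty}$. Hence
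\begin{equation}\label{eq:euler}
E(z/q;q)=\frac{E(z;q)}{1-z},\qquad E(qz;q)=(1-qz)E(z;q),\qquad E(z;q)E(z;q^{-1})=1-z.
\end{equation}

The last fact that we need is the dissection of a partition into successive Durfee squares \cite{Andrews79}. Sums over $y_1\geq y_2\geq\cdots$ are always taken over sequences of integers that are eventually zero.

\begin{lemma}\label{lem:durfee}
For all $y_0\in\mathbb{Z}_+$, we have
\begin{equation}\label{eq:tail}
\sum_{y_0\geq y_1\geq y_2\geq\cdots}\ \prod_{i\geq1}\frac{q^{y_i^2}z^{y_i}}{(q)_{y_{i-1}-y_i}}=\frac{1}{(q)_{y_0}(qz;q)_{y_0}},
\end{equation}
where $y_0$ is not summed over. Moreover,
\begin{equation}\label{eq:full}
\sum_{y_1\geq y_2\geq\cdots}\ \prod_{i\geq1}\frac{q^{y_i^2}z^{y_i}}{(q)_{y_i-y_{i+1}}}=E(z;q).
\end{equation}
\end{lemma}

\begin{proof}
The series $1/(qz;q)_{y_0}$ counts partitions with parts at most $y_0$, where $q$ marks the size and $z$ the number of parts. Let $y_1$ be the side of the Durfee square of such a partition, $y_2$ the side of the Durfee square of the rows below the first square, and so on. Every row meets exactly one square. To the right of the $i$-th square lies an arbitrary partition with at most $y_i$ rows and at most $y_{i-1}-y_i$ columns, and these are counted by a $q$-binomial coefficient \cite[Theorem 3.1]{Andrews76}. Thus
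\begin{equation*}
\frac{1}{(qz;q)_{y_0}}=\sum_{y_0\geq y_1\geq\cdots}\ \prod_{i\geq1}q^{y_i^2}z^{y_i}\frac{(q)_{y_{i-1}}}{(q)_{y_i}(q)_{y_{i-1}-y_i}}.
\end{equation*}
The factors $(q)_{y_{i-1}}/(q)_{y_i}$ telescope to $(q)_{y_0}$, which gives \eqref{eq:tail}. Letting $y_0\to\infty$ in $\mathbb{Z}[[q,z]]$ gives \eqref{eq:full}.
\end{proof}

\section{Fermionic sums in rank one}\label{sec:rankone}

\subsection{The generating functions}

Let $X$ be the set of finitely supported sequences $\bfx=(x_i)_{i\in\mathbb{N}}$ of nonnegative integers, let $\|\bfx\|=\sum_i ix_i$, and let $A$ be the matrix $(\min(i,l))_{i,l\in\mathbb{N}}$. Note that
\begin{equation}\label{eq:stable}
(A\bfx)_i=\|\bfx\|\quad\text{if }x_l=0\text{ for all }l>i.
\end{equation}
We call a sequence $\bfu=(u_i)_{i\in\mathbb{N}}$ of integers \emph{concave} if its differences $c_i=u_i-u_{i-1}$, taken with the convention $u_0=0$, satisfy $c_1\geq c_2\geq\cdots$. Sums of concave sequences are concave. The basic examples are $i\mapsto ci$ with $c\in\mathbb{Z}$, and $i\mapsto\min(a,bi)$ with $a,b\in\mathbb{Z}_+$.

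For any sequence $\bfu$ of integers, we define
\begin{equation}\label{eq:F}
F_{\bfu}(z;q)=\sum_{\bfx\in X}\frac{q^{\bfx\cdot A\bfx-\bfu\cdot\bfx}z^{\|\bfx\|}}{\prod_i(q)_{x_i}}
=\sum_{y_1\geq y_2\geq\cdots}\ \prod_{i\geq1}\frac{q^{y_i^2-c_iy_i}z^{y_i}}{(q)_{y_i-y_{i+1}}}.
\end{equation}
The second form comes from the substitution $y_i=x_i+x_{i+1}+\cdots$. We also set $G_{\bfu}(z;q)=F_{\bfu}(z;q)/E(z;q)$.

\begin{lemma}\label{lem:palindrome}
If $\bfu$ is concave and $u_i=s$ for all large $i$, then $G_{\bfu}(z;q)$ is a polynomial in $z$, and $z^sG_{\bfu}(z^{-1};q)=G_{\bfu}(z;q)$.
\end{lemma}

\begin{proof}
We drop the argument $q$. The $c_i$ are weakly decreasing and eventually zero, so they are nonnegative, and their sum is $s$. We use induction on $s$. If $s=0$, then $\bfu=\mathbf{0}$, and $G_{\bfu}=1$ by \eqref{eq:full}.

Otherwise, let $h$ be the largest index with $c_h>0$, and let $\bar{\bfu}$ be the sequence obtained by lowering each of $c_1,\ldots,c_h$ by one. It is concave, with limit $\bar{s}=s-h$. For $\bfy=(y_1\geq\cdots\geq y_h\geq0)$, put
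\begin{equation*}
W(\bfy)=\frac{\prod_{i=1}^hq^{y_i^2-c_iy_i}z^{y_i}}{\prod_{i=1}^{h-1}(q)_{y_i-y_{i+1}}}.
\end{equation*}
The differences of $\bfu$ and $\bar{\bfu}$ vanish beyond $h$, so we may sum over $y_{h+1},y_{h+2},\ldots$ in \eqref{eq:F} by means of \eqref{eq:tail}. This gives
\begin{gather*}
F_{\bfu}(z)=\sum_{\bfy}\frac{W(\bfy)}{(q)_{y_h}(qz;q)_{y_h}},\qquad
F_{\bar{\bfu}}(z/q)=\sum_{\bfy}\frac{W(\bfy)}{(q)_{y_h}(z;q)_{y_h}},\\
F_{\bar{\bfu}}(qz)=\sum_{\bfy}\frac{q^{2(y_1+\cdots+y_h)}W(\bfy)}{(q)_{y_h}(q^2z;q)_{y_h}}.
\end{gather*}
Let us subtract the first sum from the second. The terms with $y_h=0$ cancel. In the others, we replace every $y_i$ by $y_i+1$, which multiplies $W(\bfy)$ by $z^hq^{-\bar{s}}q^{2(y_1+\cdots+y_h)}$, and we use
\begin{equation*}
\frac{1}{(q)_{y+1}(z;q)_{y+1}}-\frac{1}{(q)_{y+1}(qz;q)_{y+1}}
=\frac{z(1-q^{y+1})}{(q)_{y+1}(z;q)_{y+2}}
=\frac{z}{(1-z)(1-qz)}\cdot\frac{1}{(q)_y(q^2z;q)_y}.
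\end{equation*}
The result is
\begin{equation*}
F_{\bar{\bfu}}(z/q)-F_{\bfu}(z)=\frac{z^{h+1}q^{-\bar{s}}}{(1-z)(1-qz)}F_{\bar{\bfu}}(qz).
\end{equation*}
After division by $E(z)/(1-z)$, the first two relations in \eqref{eq:euler} turn this into
\begin{equation}\label{eq:recursion}
(1-z)G_{\bfu}(z)=G_{\bar{\bfu}}(z/q)-z^{h+1}q^{-\bar{s}}G_{\bar{\bfu}}(qz).
\end{equation}
By the induction hypothesis, $f(z)=G_{\bar{\bfu}}(z/q)$ is a polynomial, and $G_{\bar{\bfu}}(qz)=(qz)^{\bar{s}}f(z^{-1})$. So the right hand side of \eqref{eq:recursion} is the polynomial $R(z)=f(z)-z^{s+1}f(z^{-1})$. As $R(1)=0$ and $z^{s+1}R(z^{-1})=-R(z)$, the quotient $G_{\bfu}(z)=R(z)/(1-z)$ has both of the stated properties.
\end{proof}

\begin{remark}
When $q^{-1}$ is a prime, $G_{\bfu}$ counts the subgroups of a finite abelian group of prime power order, and Lemma \ref{lem:palindrome} is the usual duality between subgroups and quotients; see Delaunay and Jouhet \cite{DJ14}. The lemma can also be read off from Warnaar's Hall-Littlewood identity \cite{Warnaar06}. The recursion \eqref{eq:recursion} is closely related to Stehling's recurrence \cite{Stehling92} and to the $\mathfrak{sl}_2$ difference operators of \cite{DFK18}.
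\end{remark}

\subsection{Factorization and vanishing}

For two sequences $\bfu,\bfv$ of integers and $\bfx\in X$, we define
\begin{equation}\label{eq:T}
T_{\bfu,\bfv}(\bfx)=q^{\bfx\cdot A\bfx-\bfu\cdot\bfx}\prod_{i\geq1}\qbin{x_i+\pi_i}{x_i},\qquad\text{where }\pi_i=u_i+v_i-2(A\bfx)_i.
\end{equation}
When $\bfu=A\bfn$ and $\bfv=\mathbf{0}$, this is the summand of \eqref{eq:MN} for $\mathfrak{sl}_2$. The sequence $\bfv$ enters the vacancy numbers $\pi_i$ but not the quadratic form, and it will absorb the effect of the other nodes.

\begin{lemma}\label{lem:factor}
For all $\bfu$ and $\bfv$, we have
\begin{equation*}
\sum_{\bfx\in X}T_{\bfu,\bfv}(\bfx)z^{\|\bfx\|}=F_{\bfu}(z;q)F_{\bfv}(z;q^{-1})=(1-z)G_{\bfu}(z;q)G_{\bfv}(z;q^{-1}).
\end{equation*}
\end{lemma}

\begin{proof}
We expand each $q$-binomial coefficient by \eqref{eq:expand}. Then $T_{\bfu,\bfv}(\bfx)$ becomes a sum over $\bfa,\bfb\in X$ with $\bfa+\bfb=\bfx$, in which the denominator is $\prod_i(q;q)_{a_i}(q^{-1};q^{-1})_{b_i}$ and the exponent of $q$ is
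\begin{equation*}
\bfx\cdot A\bfx-\bfu\cdot\bfx+\bfb\cdot(\bfu+\bfv-2A\bfx)=(\bfa\cdot A\bfa-\bfu\cdot\bfa)-(\bfb\cdot A\bfb-\bfv\cdot\bfb).
\end{equation*}
The sums over $\bfa$ and $\bfb$ therefore separate, which proves the first equality. The second is the last relation in \eqref{eq:euler}.
\end{proof}

For $j\in\mathbb{N}$ and $d\in\mathbb{Z}_+$, let $X(j,d)$ be the set of $\bfx\in X$ with $\|\bfx\|=d$ and $x_i=0$ for all $i>j$.

\begin{proposition}\label{prop:vanish}
Let $\bfu$ and $\bfv$ be concave, and suppose that $u_j+v_j<2d\leq u_{j+1}+v_{j+1}$. Then
\begin{equation}\label{eq:vanish}
\sum_{\bfx\in X(j,d)}T_{\bfu,\bfv}(\bfx)=0.
\end{equation}
\end{proposition}

\begin{proof}
For $c\in\mathbb{Z}$, replacing $(u_i,v_i)$ by $(u_i+ci,v_i-ci)$ preserves the hypotheses and multiplies the sum by $q^{-cd}$. We may thus assume that $v_{j+1}=v_j$, so that
\begin{equation*}
u_j\leq2d-1-v_j<u_{j+1}.
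\end{equation*}
The sum involves $u_i$ and $v_i$ only for $i\leq j$, so we are free to redefine
\begin{equation*}
u_i=2d-1-v_j,\qquad v_i=v_j\qquad\text{for all }i>j.
\end{equation*}
In each sequence, the $(j+1)$-st difference is now nonnegative and no larger than before, and the later differences are zero. Hence the new sequences are concave and eventually constant, and their limits add up to $2d-1$. By Lemma \ref{lem:palindrome},
\begin{equation*}
H(z)=(1-z)G_{\bfu}(z;q)G_{\bfv}(z;q^{-1})
\end{equation*}
is a polynomial with $z^{2d}H(z^{-1})=-H(z)$. Its coefficient of $z^d$ is therefore zero. By Lemma \ref{lem:factor}, this says that the sum of $T_{\bfu,\bfv}(\bfx)$ over all $\bfx\in X$ with $\|\bfx\|=d$ is zero.

Finally, suppose that such an $\bfx$ is not in $X(j,d)$, and let $i>j$ be the largest index with $x_i>0$. Then $\pi_i=(2d-1)-2d=-1$ by \eqref{eq:stable}, so $T_{\bfu,\bfv}(\bfx)=0$ by \eqref{eq:binomial}. Only the terms of \eqref{eq:vanish} remain.
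\end{proof}

\section{Fermionic sums for all simple Lie algebras}\label{sec:proof}

\subsection{The restricted \texorpdfstring{$M$}{M}- and \texorpdfstring{$N$}{N}-sums}

The relation $C_{\alpha\beta}t_{\beta}=C_{\beta\alpha}t_{\alpha}$ shows that the matrix $B$ is symmetric, and that
\begin{align}
B_{(\alpha,i),(\alpha,l)}&=2\min(i,l),\label{eq:B1}\\
B_{(\alpha,i),(\beta,l)}&=-\min(|C_{\alpha\beta}|l,|C_{\beta\alpha}|i)&&\text{if }\alpha\neq\beta,\label{eq:B2}\\
B_{(\alpha,i),(\beta,l)}&=C_{\alpha\beta}l&&\text{if }l/t_{\beta}\leq i/t_{\alpha}.\label{eq:B3}
\end{align}

Fix $k\in\mathbb{N}$, and let $J=\{(\alpha,i)\mid\alpha\in I_r,\ 1\leq i\leq t_{\alpha}k\}$. The restricted sums $M_{\lambda,\bfn}^{(k)}$ and $N_{\lambda,\bfn}^{(k)}$ of \cite[(4.4), (4.5)]{Lin21} are defined by \eqref{eq:spin}--\eqref{eq:MN} with all indices confined to $J$. That is, the entries of $\bfn$ and $\bfm$ outside $J$ are set to zero, and the condition $p_{\alpha,i}\geq0$ is imposed for $(\alpha,i)\in J$. For such $\bfn$ and $\bfm$, equation \eqref{eq:B3} gives
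\begin{equation}\label{eq:limit}
p_{\alpha,i}(\bfm)=\ell_{\alpha}-q_{\alpha}(\bfm)\qquad\text{for all }i\geq t_{\alpha}k.
\end{equation}

\begin{theorem}\label{thm:restricted}
With $\mathfrak{g}$, $\lambda$ and $\bfn$ as in Theorem \ref{thm:main}, we have $M_{\lambda,\bfn}^{(k)}(q^{-1})=N_{\lambda,\bfn}^{(k)}(q^{-1})$ for every $k\in\mathbb{N}$.
\end{theorem}

Let us call $\bfm\in\mathbb{Z}_+^J$ \emph{bad} if $q_{\alpha}(\bfm)=0$ for all $\alpha$, and $p_{\alpha,i}(\bfm)<0$ for some $(\alpha,i)\in J$. We have to show that the sum of $S(\bfm)$ over all bad $\bfm$ is zero.

\subsection{Blocks}

Choose a total order on $J$ along which $i/t_{\alpha}$ is weakly increasing. The \emph{pivot} of a bad vector $\bfm$ is the last $(\alpha,j)\in J$ with $p_{\alpha,j}(\bfm)<0$. Since $\lambda$ is dominant, \eqref{eq:limit} forces $j<t_{\alpha}k$. Thus $(\alpha,j+1)\in J$, and
\begin{equation}\label{eq:crossing}
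p_{\alpha,j}(\bfm)<0\leq p_{\alpha,j+1}(\bfm).
\end{equation}
Let $d=\sum_{i\leq j}im_{\alpha,i}$. For $\bfx\in X$ supported on $\{1,\ldots,j\}$, let $\bfm[\bfx]$ be the vector obtained from $\bfm$ by replacing $m_{\alpha,i}$ with $x_i$ for $1\leq i\leq j$. The \emph{block} of $\bfm$ is the set $\{\bfm[\bfx]\mid\bfx\in X(j,d)\}$, which contains $\bfm$.

\begin{lemma}\label{lem:blocks}
If $i/t_{\beta}\geq j/t_{\alpha}$, then $p_{\beta,i}$ is constant on the block of $\bfm$. Consequently, the blocks form a partition of the set of bad vectors.
\end{lemma}

\begin{proof}
For $l\leq j$, we have $B_{(\beta,i),(\alpha,l)}=C_{\beta\alpha}l$ by \eqref{eq:B3}. So $p_{\beta,i}(\bfm[\bfx])=p_{\beta,i}(\bfm[\mathbf{0}])-C_{\beta\alpha}d$ for every $\bfx\in X(j,d)$, which is the first claim. It applies to $(\alpha,j)$ and to every later element of $J$. The total spins are constant on the block as well, by \eqref{eq:spin}. Hence every member of the block is bad, has the same pivot as $\bfm$, and so has the same block.
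\end{proof}

\begin{example}
Take $\mathfrak{g}=\mathfrak{sl}_2$, $k=4$, $\lambda=0$ and $\bfn=(0,0,0,1)$. The vectors of total spin zero are $(2,0,0,0)$ and $(0,1,0,0)$, with vacancy numbers $(-3,-2,-1,0)$ and $(-1,-2,-1,0)$. They form one block, with $j=3$ and $d=2$, and their summands are $q^{-1}$ and $-q^{-1}$.
\end{example}

\begin{lemma}\label{lem:cancel}
The sum of $S$ over each block is zero.
\end{lemma}

\begin{proof}
We keep the above notation, and let $J'=\{(\beta,l)\in J\mid\beta\neq\alpha\}$. Define sequences $\bfe$ and $\bfg^{\sigma}$, for $\sigma=(\beta,l)\in J'$, by
\begin{equation*}
e_i=\sum_l\min(i,l)n_{\alpha,l}-2i\sum_{l>j}m_{\alpha,l},\qquad
g_i^{\sigma}=-B_{(\alpha,i),\sigma}=\min(|C_{\alpha\beta}|l,|C_{\beta\alpha}|i),
\end{equation*}
where we have used \eqref{eq:B2}. All of these are concave. Put $\boldsymbol{\rho}=\bfe+\sum_{\sigma\in J'}m_{\sigma}\bfg^{\sigma}$. As $\min(i,l)=i$ for $i\leq j+1\leq l$, we have $\rho_i=p_{\alpha,i}(\bfm[\mathbf{0}])$ for $i\leq j+1$. From \eqref{eq:vacancy}, \eqref{eq:form}, \eqref{eq:B1} and the symmetry of $B$, it follows that for $\bfx\in X(j,d)$,
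\begin{align}
Q(\bfm[\bfx],\bfn)&=Q(\bfm[\mathbf{0}],\bfn)+\bfx\cdot A\bfx-\boldsymbol{\rho}\cdot\bfx,\label{eq:Qx}\\
p_{\alpha,i}(\bfm[\bfx])&=\rho_i-2(A\bfx)_i&&(i\leq j+1),\label{eq:pa}\\
p_{\sigma}(\bfm[\bfx])&=p_{\sigma}(\bfm[\mathbf{0}])+\bfg^{\sigma}\cdot\bfx&&(\sigma\in J').\label{eq:ps}
\end{align}
In particular, \eqref{eq:stable}, \eqref{eq:crossing} and \eqref{eq:pa} give
\begin{equation}\label{eq:rho}
\rho_j<2d\leq\rho_{j+1}.
\end{equation}

Now consider the $q$-binomial coefficients in $S(\bfm[\bfx])$. Those indexed by $(\alpha,i)$ with $i>j$ do not depend on $\bfx\in X(j,d)$, by Lemma \ref{lem:blocks}. By \eqref{eq:expand} and \eqref{eq:ps}, the one indexed by $\sigma\in J'$ is a linear combination of the powers $q^{b_{\sigma}\bfg^{\sigma}\cdot\bfx}$ with $0\leq b_{\sigma}\leq m_{\sigma}$, and its coefficients do not depend on $\bfx$. For each choice of $\bfb=(b_{\sigma})_{\sigma\in J'}$ in this range, let
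\begin{equation*}
\bfu(\bfb)=\bfe+\sum_{\sigma\in J'}(m_{\sigma}-b_{\sigma})\bfg^{\sigma},\qquad
\bfv(\bfb)=\sum_{\sigma\in J'}b_{\sigma}\bfg^{\sigma}.
\end{equation*}
Both sequences are concave, and their sum is $\boldsymbol{\rho}$. By \eqref{eq:Qx} and \eqref{eq:pa}, there are $\kappa_{\bfb}\in\mathbb{Q}(q)$, independent of $\bfx$, such that
\begin{equation*}
S(\bfm[\bfx])=\sum_{\bfb}\kappa_{\bfb}\,q^{\bfx\cdot A\bfx-\boldsymbol{\rho}\cdot\bfx+\bfv(\bfb)\cdot\bfx}\prod_{i=1}^j\qbin{x_i+\rho_i-2(A\bfx)_i}{x_i}
=\sum_{\bfb}\kappa_{\bfb}\,T_{\bfu(\bfb),\bfv(\bfb)}(\bfx).
\end{equation*}
By \eqref{eq:rho}, Proposition \ref{prop:vanish} applies to every pair $\bfu(\bfb),\bfv(\bfb)$. Summing over $\bfx\in X(j,d)$ therefore gives zero.
\end{proof}

\subsection{Proof of Theorems \ref{thm:restricted} and \ref{thm:main}}

The difference $N_{\lambda,\bfn}^{(k)}(q^{-1})-M_{\lambda,\bfn}^{(k)}(q^{-1})$ is the sum of $S(\bfm)$ over the bad vectors, and it vanishes by Lemmas \ref{lem:blocks} and \ref{lem:cancel}. This proves Theorem \ref{thm:restricted}. Now take $k$ so large that $J$ contains the support of $\bfn$ and of each of the finitely many $\bfm$ occurring in \eqref{eq:MN}. In view of \eqref{eq:limit}, the restricted sums then coincide with $M_{\lambda,\bfn}(q^{-1})$ and $N_{\lambda,\bfn}(q^{-1})$, and Theorem \ref{thm:main} follows.\qed

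\section{Conclusion}\label{sec:conclusion}

We have shown that the terms of the $N$-sum with a negative vacancy number cancel in explicit blocks, and that the cancellation comes from the symmetry of a polynomial in one variable. The root lengths enter only through the order on $J$ and the sequences $\bfg^{\sigma}$, which is why no type needs separate treatment. The argument does not produce the quantum $Q$-system relations or the constant term formulas of \cite{DFK14, Lin21}, which are of interest in their own right.

The same proof covers the twisted types other than $A_{2r}^{(2)}$, for which the identity is \cite[Theorem 1.1]{Lin25}. There the vacancy numbers are given by \eqref{eq:vacancy} with $B_{(\alpha,i),(\beta,l)}=C_{\alpha\beta}\min(i,l)$. The terms of $Q(\bfm,\bfn)$ with first index $\alpha$ carry a factor $t_{\alpha}^{\vee}$, where $t_{\alpha}^{\vee}C_{\alpha\beta}=t_{\beta}^{\vee}C_{\beta\alpha}$, and the binomial coefficients at the node $\alpha$ have base $q^{t_{\alpha}^{\vee}}$. One forms the blocks with every $t_{\alpha}$ replaced by $1$, and takes $g_i^{(\beta,l)}=|C_{\alpha\beta}|\min(i,l)$. Then $t_{\beta}^{\vee}p_{\beta,l}(\bfm[\bfx])$ equals $t_{\alpha}^{\vee}\bfg^{(\beta,l)}\cdot\bfx$ up to an additive constant, so the proof of Lemma \ref{lem:cancel} goes through, with Proposition \ref{prop:vanish} applied in the base $q^{t_{\alpha}^{\vee}}$.

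\end{document}
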